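\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{assumption}[lemma]{Assumption}
\newtheorem{convention}[lemma]{Convention}
\newtheorem{remark}[lemma]{Remark}

\let\epsilon\varepsilon
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\FC}{\mathscr C}
\newcommand{\V}{\mathscr V}
\newcommand{\X}{\mathbf X}
\newcommand{\XX}{\mathbb X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\YY}{\mathbb Y}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Homogenization with square integrable functions\\ of fractional random fields}
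\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a homogenization theorem for differential equations driven by nonlinear functions of a fast Gaussian environment, assuming only that these functions are centred and square integrable. For the fractional Ornstein-Uhlenbeck process every Hurst parameter and every Hermite rank is allowed, including the critical rank with its logarithmic scaling. This removes the gap in the Hermite ranks, the fast chaos decay condition and the higher moment conditions from a theorem of Gehringer and Li. The effective equation is driven by Wiener processes and Hermite processes. We also obtain the Breuer-Major theorem in the rough path topology under finite variance alone, for vector valued environments in discrete or continuous time. The main tool is an $L^2\times L^2\to L^1$ estimate for the variation norm of iterated integrals.
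\end{abstract}

{\scriptsize\textit{Keywords:} homogenization, fractional Ornstein-Uhlenbeck process, Hermite processes, Breuer-Major theorem, rough paths, $p$-variation}

{\scriptsize\textit{MSC Subject classification:} 34F05, 60F17, 60G15, 60G22, 60L20}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This article is concerned with the limit, as $\epsilon\to0$, of the slow/fast system
\begin{equation}\label{system}
\dot x^\epsilon_t=\sum_{k=1}^N\alpha_k(\epsilon)\,f_k(x^\epsilon_t)\,G_k(y_{t/\epsilon}),\qquad x^\epsilon_0=x_0\in\R^d .
\end{equation}
The environment $y$ is a Gaussian process whose correlations may decay slowly, the $G_k$ are centred functions, and the $\alpha_k(\epsilon)$ are scaling constants. We show that the solutions converge as soon as the $G_k$ have finite variance.

The model was studied by Gehringer and Li \cite{GL19} for the stationary fractional Ornstein-Uhlenbeck process (fOU) with Hurst parameter $H>\frac12$. The behaviour of the $k$-th term depends on the Hermite rank $m_k$ of $G_k$ through
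\[
H^*(m)=m(H-1)+1 .
\]
Its time integral converges to a Hermite process if $H^*(m_k)>\frac12$, and to a Wiener process otherwise. The main theorem of \cite{GL19} states that $x^\epsilon$ converges to the solution of an equation driven by both types of process. Besides moment conditions, it makes two assumptions. The first excludes all ranks with $H^*(m_k)\in[0,\frac12]$, where the martingale approximation used in the proof is not available. The number of excluded ranks tends to infinity as $H\to1$. The second is the fast chaos decay condition $\sum_l|c_l|\sqrt{l!}\,7^{l/2}<\infty$ on the Hermite coefficients of each $G_k$, which forces $G_k$ to be real analytic. Both assumptions remain in \cite{GL20}, where $H<\frac12$ is included. Multi-dimensional Volterra environments and vector fields not of product form are treated in \cite{GLS22}, again under a decay condition on the Hermite coefficients.

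By the continuity theorem of rough path theory \cite{Lyons}, the problem reduces to a limit theorem for the integrals of the $G_k(y)$ together with their iterated integrals; see \cite{KM,CFKMZ} for this approach to homogenization. For the integrals alone the picture is now complete in the short range regime. Breuer and Major \cite{BM} proved the central limit theorem for $G\in L^2$. Tightness for $G\in L^{2+\delta}$ is due to Nourdin and Nualart \cite{NN} and, in continuous time, to Campese, Nourdin and Nualart \cite{CNN}. After partial results in \cite{MPZ}, tightness in the uniform norm for $G\in L^2$ was recently proved by Milesis and Zheng \cite{MZ} and by Ben Hariz \cite{BH26}. These results do not control iterated integrals, so they do not determine the limit of \eqref{system} when the vector fields do not commute.

For iterated integrals, the weakest assumptions we know of are those of Elad Altman, Klose and Perkowski \cite{AKP}. They consider stationary Gaussian sequences with correlations in $\ell^m$ and functions of rank at least $m$ in the Malliavin-Sobolev space $\mathbb D^{m,4}$. Thus $m$ derivatives with four moments are required, and the critical and long range regimes are not covered.

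Here we require no derivatives and two moments, and we treat the three regimes jointly. The basis is Theorem~\ref{thmC}, which says that the lifted driver depends continuously on $(G_k)\in L^2$ in the $p$-variation rough path metric, uniformly in $\epsilon$. It then suffices to prove the limit theorem for polynomials, and this can be done with diagrams on four vertices. Neither martingale approximation nor mixing is used. The possibility that $p$-variation norms might lower the integrability conditions was raised in \cite{GL19}.

The results are stated in \S\ref{results} and the tools are collected in \S\ref{prelim}. The moment bounds are proved in \S\ref{moments}, the lifted limit theorem in \S\ref{limit}, and the homogenization theorem in \S\ref{homog}. The appendix contains the classical interpretation of the effective equation and the proofs of the standard lemmas.

\subsection*{Notation}
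\begin{itemize}
\item $\mu$ is the standard Gaussian measure on $\R^\nu$, and $\|\cdot\|_u$ is the norm of $L^u(\mu)$ or of $L^u(\Omega)$.
\item $\Pi_q$ is the orthogonal projection of $L^2(\mu)$ onto its $q$-th chaos. For $\nu=1$ this chaos is spanned by the monic Hermite polynomial $H_q$.
\item For $\beta\in(2,3)$, $\C_b^\beta$ consists of the functions that are bounded together with two derivatives and whose second derivative is $(\beta-2)$-H\"older continuous. It contains $\C^3_b$.
\item $X_{s,t}=X_t-X_s$. For a two-parameter function $\Xi$ and $I=[s,t]$ we write $\Xi_I=\Xi_{s,t}$ and
$|\Xi|_{p,I}=\sup_{\mathcal P}\big(\sum_{J\in\mathcal P}|\Xi_J|^p\big)^{1/p}$, where $\mathcal P$ runs over the partitions of $I$.
\item $T\ge1$ is a fixed time horizon, $\epsilon\in(0,\frac12]$, and $0^0=1$.
\item $a\lesssim b$ means $a\le Cb$ with $C$ independent of $\epsilon$ and of the time intervals involved. In \S\ref{moments} it is also independent of the functions on $\R^\nu$ and of their ranks.
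\end{itemize}

\section{Formulation of main results}\label{results}

A function $G\in L^2(\mu)$ has \emph{Hermite rank at least $m$} if $\Pi_qG=0$ for all $q<m$. The following assumption is in force throughout.

\begin{assumption}\label{env}
The process $(y_t)_{t\ge0}$ is a jointly measurable centred Gaussian process in $\R^\nu$, and each $y_t$ has law $\mu$. There are a Borel function $r:[0,\infty)\to[0,1]$ and an integer $M\ge1$ such that
\[
\big\|\E[y_sy_t^{\top}]\big\|_{\rm op}\le r(|t-s|),\qquad \lim_{t\to\infty}r(t)=0,\qquad\int_0^\infty r(t)^M\,dt<\infty .
\]
\end{assumption}

For the limit theorems we specify the environment further.

\begin{assumption}\label{main}
Each $G_k\in L^2(\mu)$ has Hermite rank at least $m_k\ge1$, and one of the following holds.
\begin{itemize}
\item[(S)] The law of $y$ is invariant under the shift $t\mapsto t+1$, and Assumption~\ref{env} holds with $M=\min_km_k$.
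\item[(L)] $\nu=1$ and $y_t=\int_{-\infty}^tg(t-\xi)\,dW_\xi$, where $W$ is a two-sided Wiener process and $\int_0^\infty g^2=1$. For some $H\in(\frac12,1)$ the function $s^{3/2-H}g(s)$ is bounded on $(0,\infty)$ and has a limit $c_g>0$ at infinity.
\end{itemize}
\end{assumption}

In case (L) the correlation $\rho(t)=\E[y_0y_t]$ satisfies $\rho(t)\sim\kappa t^{2H-2}$ for some $\kappa>0$, see Lemma~\ref{hermite}. We then take $r=|\rho|$ and let $M$ be the least integer with $H^*(M)<\frac12$. \emph{For the fOU process, Assumption~\ref{main} holds for every $H\in(0,1)$ and all centred $G_k\in L^2(\mu)$}, see \S\ref{fou}.

\begin{convention}
An integer $q\ge1$ is called \emph{diffusive} if $q\ge M$. In case (L) it is called \emph{critical} if $H^*(q)=\frac12$ and \emph{low} if $H^*(q)>\frac12$. It is \emph{high} if it is diffusive or critical. An index $k$ has the type of $m_k$, and the high indices are labelled $1,\dots,n$. We set
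\[
\alpha_k=\alpha_k(\epsilon)=\begin{cases}\epsilon^{-1/2},&k\text{ diffusive},\\ (\epsilon|\ln\epsilon|)^{-1/2},&k\text{ critical},\\ \epsilon^{H^*(m_k)-1},&k\text{ low},\end{cases}
\qquad
h_k=\begin{cases}\frac12,&k\text{ high},\\ H^*(m_k),&k\text{ low}.\end{cases}
\]
In case (L) we define $c_k$ by $\Pi_{m_k}G_k=c_kH_{m_k}$.
\end{convention}

The limit is built from the matrix
\begin{equation}\label{A}
A^{ij}=\begin{cases}\displaystyle\int_0^1\!\!\int_0^\infty\E\big[G_i(y_s)G_j(y_{s+\tau})\big]\,d\tau\,ds,&i,j\text{ diffusive},\\[2mm]
m!\,\kappa^mc_ic_j,&i,j\text{ critical},\ m=m_i=m_j,\\
0,&\text{otherwise}.\end{cases}
\end{equation}
Let $(X^1,\dots,X^n)$ be a Wiener process with covariance $\Sigma^{ij}=A^{ij}+A^{ji}$ per unit time. For $k>n$ let $X^k=c_kZ^{m_k}$, where the $Z^q$ are the Hermite processes \eqref{Z}. They are all defined from one Wiener process, independent of $(X^1,\dots,X^n)$. Finally let $\X=(X,\XX)$, where
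\begin{equation}\label{limitlift}
\XX^{ij}_{s,t}=\int_s^tX^i_{s,\tau}\,dX^j_\tau+(t-s)A^{ij}.
\end{equation}
The integral is an It\^o integral if $i,j\le n$ and a Young integral otherwise.

\subsection{Homogenization}

\begin{maintheorem}[\S\ref{homog}]\label{thmA}
Suppose that Assumption~\ref{main} holds and that $f_k\in\C_b^\beta(\R^d;\R^d)$ for some $\beta\in(2,3)$.
\begin{enumerate}
\item The solutions of \eqref{system} converge weakly on $[0,T]$, in the $p$-variation norm for every $p>2$ and hence in the uniform norm, to the solution of the rough differential equation $dx=f(x)\,d\X$ started at $x_0$.
\item With $[f_i,f_j]=Df_j\,f_i-Df_i\,f_j$, the limit satisfies
\begin{equation}\label{effective}
dx_t=\sum_{k\le n}f_k(x_t)\circ dX^k_t+\sum_{k>n}f_k(x_t)\,dX^k_t+\frac12\sum_{i<j\le n}(A^{ij}-A^{ji})[f_i,f_j](x_t)\,dt .
\end{equation}
The first integrals are Stratonovich integrals and the second are Young integrals. The last term vanishes if $\nu=1$.
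\item If $G_k\in L^{u_k}(\mu)$ with $u_k\in[2,\infty)$, the convergence also holds in $\C^\gamma([0,T])$ for all $0<\gamma<\min_k(h_k-1/u_k)$.
\end{enumerate}
\end{maintheorem}

\begin{remark}
For the fOU process, part 3 contains Theorem A of \cite{GL19} and of \cite{GL20}, with their range of H\"older exponents. The covariance $\Sigma=2A$ agrees with that in \cite{GL20}. At the critical rank the variance carries the factor $\kappa^m$, which does not appear in the one-dimensional statement of \cite{GL19}. By \eqref{A}, the critical components of the limit are independent of the diffusive ones.
\end{remark}

Since the estimates are bilinear in the $G_k$, they can be summed over infinitely many terms.

\begin{corollary}\label{infinite}
Part 1 of Theorem~\ref{thmA} remains true for $N=\infty$, with no ordering of the indices, provided that $\sum_k\|f_k\|_{\C_b^\beta}\|G_k\|_2<\infty$.
\end{corollary}

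\begin{remark}
This covers equations $\dot x^\epsilon_t=\alpha(\epsilon)F(x^\epsilon_t,y_{t/\epsilon})$ which are not of product form. Let $F$ be periodic in $x$, let each $F(x,\cdot)$ have rank at least $m$, and suppose that $F\in L^2(\mu;W^{s,2})$ for some $s>2+\frac d2$. The Fourier coefficients $\hat F_j$, $j\in\mathbb Z^d$, have rank at least $m$. By the Cauchy-Schwarz inequality, $\sum_j(1+|j|)^\beta\|\hat F_j\|_2<\infty$ for $\beta<s-\frac d2$. So the corollary applies with $m_k=m$ for all $k$. No regularity in $y$ is needed, but the regularity required in $x$ grows with $d$.
\end{remark}

\subsection{Lifted functional limit theorem}

Let $\X^\epsilon=(X^\epsilon,\XX^\epsilon)$ be given by
\[
X^{k,\epsilon}_t=\alpha_k\int_0^tG_k(y_{s/\epsilon})\,ds,\qquad \XX^{ij,\epsilon}_{s,t}=\int_s^tX^{i,\epsilon}_{s,\tau}\,dX^{j,\epsilon}_\tau .
\]
The spaces $\V^p$ and $\FC^\gamma$ of geometric $p$-variation and $\gamma$-H\"older rough paths are recalled in \S\ref{rough}.

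\begin{maintheorem}[\S\ref{limit}]\label{thmB}
Under Assumption~\ref{main}, $\X^\epsilon\to\X$ weakly in $\V^p$ for every $p\in(2,3)$. If $G_k\in L^{u_k}(\mu)$ with $u_k\in[2,\infty)$, the convergence also holds in $\FC^\gamma$ whenever $\frac13<\gamma<\min_k(h_k-1/u_k)$.
\end{maintheorem}

\begin{remark}\
\begin{enumerate}
\item Case (S) is the hypothesis of the Breuer-Major theorem. Indeed, if $y$ is stationary and mean square continuous, then $r(t)=\|\E[y_0y_t^\top]\|_{\rm op}$ is uniformly continuous, so $r\in L^M$ already implies $r(t)\to0$.
\item Let $(\zeta_l)$ be a stationary Gaussian sequence with marginal $\mu$ and $\sum_l\|\E[\zeta_0\zeta_l^\top]\|_{\rm op}^M<\infty$. Then $y_t=\zeta_{\lfloor t\rfloor}$ satisfies (S) with $r(t)=\max_{|l-t|<1}\|\E[\zeta_0\zeta_l^\top]\|_{\rm op}$, and
\[
A^{ij}=\tfrac12\E[G_i(\zeta_0)G_j(\zeta_0)]+\sum_{l\ge1}\E[G_i(\zeta_0)G_j(\zeta_l)].
\]
Theorem~\ref{thmB} is then the main theorem of \cite{AKP}, stated for polygonal paths instead of step paths, with $\mathbb D^{M,4}$ replaced by $L^2$.
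\item Every i.i.d.\ sequence can be realised as $G(\zeta_l)$, and for such sequences finite variance is necessary for the central limit theorem at the diffusive scale. So the exponent $2$ in Assumption~\ref{main} cannot be lowered. The condition $p>2$ is also sharp, because a Wiener process has infinite $2$-variation.
\end{enumerate}
\end{remark}

\subsection{The variation estimate and an example}

For $F,F'\in L^2(\mu)$, $q\ge0$ and $\ell\ge1$ put
\[
Y_{s,t}(F)=\int_s^tF(y_\tau)\,d\tau,\qquad \YY_{s,t}(F,F')=\int_s^tY_{s,\tau}(F)\,F'(y_\tau)\,d\tau,\qquad
\sigma_q(\ell)^2=\ell\Big(1+\int_0^\ell r^q\Big).
\]
We call a pair $(v,u)$ \emph{admissible} if $v=u=2$ or $2\le v<u<\infty$. The next result needs only Assumption~\ref{env}; in particular it needs no stationarity.

\begin{maintheorem}[\S\ref{moments}]\label{thmC}
Let $p>2$, let $(v,u)$ and $(v',u')$ be admissible, and let $\frac1w=\frac1v+\frac1{v'}$. There is a constant $C$, depending only on these exponents and on $\nu,M,r$, with the following property. If $G$ and $G'$ have Hermite ranks at least $m$ and $m'$, and $I$ is an interval of length $\ell\ge1$, then
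\begin{align*}
\big\|\,|Y(G)|_{p,I}\big\|_v&\le C\,\sigma_m(\ell)\,\|G\|_u,\\
\big\|\,|\YY(G,G')|_{p/2,I}\big\|_w&\le C\,\sigma_m(\ell)\,\sigma_{m'}(\ell)\,\|G\|_u\|G'\|_{u'} .
\end{align*}
\end{maintheorem}

The principal case is $u=u'=v=v'=2$ and $w=1$. The first inequality is then an analogue of the maximal inequality of \cite{MZ}, with the supremum replaced by the larger $p$-variation norm.

The proof has two steps. The first is a bound of Bernstein type on all moments of $Y$ and $\YY$ for bounded functions. It rests on diagram estimates at separated times, which go back to Taqqu \cite{Taqqu77} and Bardet and Surgailis \cite{BS}, and on a random selection of blocks, a device from decoupling theory \cite{PG}. The second step is an induction over scales in which $G$ is truncated at height $\sqrt\ell$ on intervals of length $\ell$. Truncation at this height is used at a single scale in \cite{MZ}, following work of Ben Hariz and Bouzebda, and so is the separate treatment of the low chaoses of the square of the truncated function; see also \cite{BH26}. Letting the truncation vary with the scale is familiar from chaining with brackets \cite{Oss}. We combine these ideas in a form that applies to iterated integrals and to variation norms.

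As an example, let $y$ be the fOU process with $H=\frac34$, and take
\[
G_1(y)=\operatorname{sgn}y,\qquad G_2(y)=\one_{\{|y|>1\}}-\mu(|y|>1),\qquad G_3(y)=\operatorname{sgn}y-\sqrt{2/\pi}\,y .
\]
The ranks are $1,2,3$, and the scaling constants are $\epsilon^{-1/4}$, $(\epsilon|\ln\epsilon|)^{-1/2}$ and $\epsilon^{-1/2}$. The effective equation is driven by a fractional Brownian motion and two Wiener processes, the three being independent. None of the $G_k$ is continuous, and the last two ranks lie in the range excluded in \cite{GL19,GL20}.

\section{Preliminaries}\label{prelim}

\subsection{Hermite processes}

In case (L), for low $q$, let $I_q$ be the $q$-fold Wiener-It\^o integral with respect to a two-sided Wiener process, and set
\begin{equation}\label{Z}
Z^q_t=c_g^q\,I_q\Big(\int_0^t\prod_{a=1}^q(s-\xi_a)_+^{H-\frac32}\,ds\Big).
\end{equation}
This is a constant multiple of the standard Hermite process of rank $q$ and self-similarity exponent $H^*(q)$. Its paths are H\"older continuous of every order below $H^*(q)$. The following lemma is essentially due to Taqqu \cite{Taqqu79}, see also \cite{GL19,GL22}. We include a proof in \S\ref{kernel}.

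\begin{lemma}\label{hermite}
In case (L) we have $\rho(t)\sim\kappa t^{2H-2}$ with $\kappa=c_g^2\int_0^\infty(s+s^2)^{H-3/2}ds$. Moreover $(X^{k,\epsilon})_{k>n}\to(X^k)_{k>n}$ in finite dimensional distributions.
\end{lemma}

It follows that $\sigma_q(\ell)^2$ is comparable to $\ell$, to $\ell(1+\ln\ell)$ or to $\ell^{2H^*(q)}$, according as $q$ is diffusive, critical or low. Since $\sigma_q$ is non-increasing in $q$, in both cases of Assumption~\ref{main} we have
\begin{equation}\label{scaling}
\epsilon\,\alpha_k\,\sigma_q(t/\epsilon)\lesssim t^{h_k}\quad(q\ge m_k,\ \epsilon\le t\le T),\qquad\qquad\alpha_k\lesssim\epsilon^{h_k-1}.
\end{equation}
The constants do not depend on $k$ or $q$, because only finitely many integers are not diffusive.

\subsection{Fractional Ornstein-Uhlenbeck processes}\label{fou}

The stationary fOU process is $y_t=\sigma\int_{-\infty}^te^{-(t-s)}dB^H_s$, where $B^H$ is a two-sided fractional Brownian motion and $\sigma$ is chosen to give unit variance. For $H=\frac12$ its correlation is $e^{-t}$. For $H<\frac12$ it is $O(t^{2H-2})$ at infinity by \cite{CKM}. In both cases the correlation is integrable, so (S) holds for all centred $G_k\in L^2(\mu)$.

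For $H>\frac12$ the Mandelbrot-Van Ness representation gives $y_t=\int_{-\infty}^tg(t-\xi)\,dW_\xi$ with
\[
g(s)=c_g\int_0^se^{-(s-\tau)}\tau^{H-\frac32}\,d\tau
\]
for some $c_g>0$, see \cite{GL19}. The integral over $[0,\frac s2]$ is $O(se^{-s/2}s^{H-3/2})$. The integral over $[\frac s2,s]$ is at most $(s/2)^{H-3/2}$ and is asymptotic to $s^{H-3/2}$. Hence (L) holds.

\subsection{Some rough path theory}\label{rough}

The canonical lift of an absolutely continuous path $X$ is $\X=(X,\XX)$ with $\XX_{s,t}=\int_s^tX_{s,\tau}\otimes dX_\tau$. It satisfies Chen's relation $\XX_{s,t}=\XX_{s,\tau}+\XX_{\tau,t}+X_{s,\tau}\otimes X_{\tau,t}$. For $p\in(2,3)$, let $\V^p$ be the completion of the set of canonical lifts of paths on $[0,T]$ starting at $0$ under the metric
\[
d_p(\X,\tilde\X)=|X-\tilde X|_{p,[0,T]}+|\XX-\tilde\XX|_{p/2,[0,T]} .
\]
The space $\FC^\gamma$ is defined in the same way, with the $\gamma$- and $2\gamma$-H\"older norms. Both are Polish spaces, and laws on them are determined by finite dimensional distributions. In finite dimension, a set of canonical lifts which is bounded in $\FC^{\gamma'}$ is relatively compact in $\FC^\gamma$ for $\frac13<\gamma<\gamma'$, and therefore in $\V^p$ for $p>1/\gamma'$; see \cite[Chapter 8]{FV}. For Corollary~\ref{infinite} we also allow $X$ to take values in $\ell^1(\mathbb N)$, and $\XX$ in the projective tensor product $\ell^1(\mathbb N^2)$.

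In finite dimension we use Euclidean norms and put
\[
[\X]_{s,t}=\max\Big(|X_{s,t}|,\sqrt{2|\XX_{s,t}|}\Big),\qquad\|\X\|_{p,I}=\big|[\X]\big|_{p,I}.
\]
Chen's relation gives $[\X]_{s,t}\le[\X]_{s,\tau}+[\X]_{\tau,t}$. The function $I\mapsto\|\X\|_{p,I}^p$ is superadditive, and a canonical lift satisfies $\|\X\|_{p,I}\le|X|_{1,I}$.

\begin{lemma}\label{det}
Let $p>2$, let $X$ and $V$ be absolutely continuous, and let $\X$ and $\tilde\X$ be the canonical lifts of $X$ and $X+V$.
\begin{itemize}
\item[(a)] If $I$ is divided into consecutive intervals $I_j$, then
\[
\|\X\|_{p,I}\le2\Big(\sum_j\|\X\|_{p,I_j}^p\Big)^{1/p}+\sum_j[\X]_{I_j}.
\]
\item[(b)] $\|\tilde\X\|_{p,I}\le\|\X\|_{p,I}+2|V|_{1,I}$.
\item[(c)] $|\tilde\XX^{ij}|_{p/2,I}\le\big(\|\X\|_{p,I}+|V^i|_{1,I}\big)\big(\|\X\|_{p,I}+|V^j|_{1,I}\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Each interval of a partition of $I$ consists of a left piece inside one $I_j$, a union of whole intervals $I_j$, and a right piece inside one $I_j$; some of these may be empty. The $\ell^p$ norm of $[\X]$ over the left pieces is at most $(\sum_j\|\X\|^p_{p,I_j})^{1/p}$, and the same holds for the right pieces. Its $\ell^1$ norm over the middle pieces is at most $\sum_j[\X]_{I_j}$. Subadditivity of $[\X]$ and Minkowski's inequality give the claim.

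(b) By Fubini's theorem,
\begin{equation}\label{translate}
\tilde\XX_{s,t}=\XX_{s,t}+\int_s^tX_{s,\tau}\otimes dV_\tau+\int_s^tdV_\tau\otimes X_{\tau,t}+\int_s^tV_{s,\tau}\otimes dV_\tau .
\end{equation}
Let $a=\|\X\|_{p,[s,t]}$ and $b=|V|_{1,[s,t]}$. Then $2|\tilde\XX_{s,t}|\le a^2+4ab+b^2$, so $[\tilde\X]_{s,t}\le a+2b$. Now take the $\ell^p$ norm over a partition and use the superadditivity of $a^p$ and of $b$.

(c) With $b_i=|V^i|_{1,[s,t]}$, \eqref{translate} gives $|\tilde\XX^{ij}_{s,t}|\le(a+b_i)(a+b_j)$. We conclude in the same way, using the Cauchy-Schwarz inequality.
\end{proof}

We use the continuity theorem in the following form; see \cite{Lyons}, \cite[Theorem 5.3]{LCL} and, for the two estimates, \cite[Chapter 10]{FV}.

\begin{theorem}\label{continuity}
Let $2<p<\beta<3$, $N\le\infty$ and $\sup_k\|f_k\|_{\C_b^\beta}<\infty$. The map sending the canonical lift of $X$ to the solution of $dx=\sum_kf_k(x)\,dX^k$ started at $x_0$ extends to a continuous map from $\V^p$ to the space of continuous paths with the $p$-variation norm. Its value at $\X$ is the solution of $dx=f(x)\,d\X$. If $N<\infty$ and $\|\X\|_{p,[0,T]}\le R$, then
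\begin{gather}
|x_{s,t}|\le C_R\|\X\|_{p,[s,t]},\label{apriori}\\
\Big|x_{s,t}-\sum_kf_k(x_s)X^k_{s,t}-\sum_{i,j}(Df_j\,f_i)(x_s)\XX^{ij}_{s,t}\Big|\le C_R\|\X\|^\beta_{p,[s,t]}.\label{davie}
\end{gather}
\end{theorem}

We shall also use the following approximation principle \cite[Theorem 3.2]{Bil}.

\begin{lemma}\label{approx}
Let $U^\epsilon,U^\epsilon_l,U_l,U$ be random elements of a separable metric space. Suppose that $U^\epsilon_l\to U_l$ weakly as $\epsilon\to0$, that $U_l\to U$ weakly as $l\to\infty$, and that $\lim_l\limsup_\epsilon\E\,d(U^\epsilon_l,U^\epsilon)=0$. Then $U^\epsilon\to U$ weakly.
\end{lemma}

\subsection{Diagrams}

A \emph{diagram} $\Gamma$ on the vertices $1,\dots,k$ is a multigraph without loops. We write $e_{ab}$ for the number of edges between $a$ and $b$. The degree of $a$ is $q_a=q_a^-+q_a^+$, where $q_a^-=\sum_{b<a}e_{ab}$ and $q_a^+=\sum_{b>a}e_{ab}$. For a Borel function $h:[0,\infty)\to[0,1]$ and $t=(t_1,\dots,t_k)$ we set
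\[
h^\Gamma(t)=\prod_{a<b}h(|t_a-t_b|)^{e_{ab}} .
\]
The next two lemmas are known; the second comes from Ben Hariz \cite{BH02} and is also used in \cite{GL19}. They are proved in \S\ref{diagramproofs} in the form we need.

\begin{lemma}\label{wick}
Let $Q_a$ belong to the $q_a$-th chaos of $L^2(\mu)$ for $a=1,\dots,k$. Then
\[
\Big|\E\prod_{a=1}^kQ_a(y_{t_a})\Big|\le\Big(\prod_{a=1}^k(k-1)^{q_a/2}\|Q_a\|_2\Big)\sum_\Gamma r^\Gamma(t),
\]
where $\Gamma$ runs over the diagrams with degrees $q_1,\dots,q_k$. There are at most $\prod_ak^{q_a}$ of them. For $k=4$, the covariance of $Q_1(y_{t_1})Q_2(y_{t_2})$ and $Q_3(y_{t_3})Q_4(y_{t_4})$ obeys the same bound, with the sum restricted to diagrams having an edge between $\{1,2\}$ and $\{3,4\}$.
\end{lemma}

For $k=2$ this says that different chaoses are uncorrelated and that
\begin{equation}\label{twopoint}
\big|\E[\Pi_qF(y_s)\,\Pi_qF'(y_t)]\big|\le r(|t-s|)^q\,\|\Pi_qF\|_2\|\Pi_qF'\|_2 .
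\end{equation}
In particular the integral in \eqref{A} converges absolutely, and $|A^{ij}|\lesssim\|G_i\|_2\|G_j\|_2$.

\begin{lemma}\label{graph}
For every diagram $\Gamma$ on $k$ vertices and every interval $I$ of length $\ell$,
\[
\int_{I^k}h^\Gamma(t)\,dt\le2^k\prod_{a=1}^k\Big(\int_0^\ell h^{q_a^-}\int_0^\ell h^{q_a^+}\Big)^{1/2}\le2^k\prod_{a=1}^k\Big(\ell\int_0^\ell h^{q_a}\Big)^{1/2}.
\]
\end{lemma}

\section{Moment bounds}\label{moments}

Up to Corollary~\ref{rescaled}, only Assumption~\ref{env} is used, and $I$ denotes an interval of length $\ell\ge1$.

\subsection{A norm adapted to the time scale}

Truncating or multiplying functions destroys their Hermite rank. We therefore work with norms that allow low chaoses but weight them according to their effect over a time $\ell$:
\[
S_\ell(F)=\sum_{q=0}^{M-1}\sigma_q(\ell)\|\Pi_qF\|_2+\sqrt\ell\,\|F\|_2,\qquad S^\infty_\ell(F)=S_\ell(F)+\|F\|_\infty .
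\]

\begin{lemma}\label{norm}
Let $F\in L^2(\mu)$.
\begin{itemize}
\item[(a)] $S_\ell(F)/\sqrt\ell$ is non-decreasing in $\ell$. If $F$ has rank at least $m$, then $S_\ell(F)\le(M+1)\sigma_m(\ell)\|F\|_2$.
\item[(b)] $S_\ell(F)\lesssim\ell\|F\|_1+\sqrt\ell\,\|F\|_2$.
\item[(c)] $\|Y_I(F)\|_2\lesssim S_\ell(F)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) holds because $\sigma_q(\ell)/\sqrt\ell$ is at least $1$, non-decreasing in $\ell$ and non-increasing in $q$.

In (b), the term $q=0$ is at most $\sqrt2\,\ell\|F\|_1$. Let $1\le q<M$, and put $\theta=1-\frac1M$ and $\frac1z=\theta+\frac{1-\theta}2$, so that $z>1$. By H\"older's inequality, $\int_0^\ell r^q\le\int_0^\ell r\lesssim\ell^\theta$, hence $\sigma_q(\ell)\lesssim\ell^{1/z}$. The $q$-th chaos is a finite dimensional space of polynomials, so $\|\Pi_qF\|_2\lesssim\|F\|_z$. Therefore
\[
\sigma_q(\ell)\|\Pi_qF\|_2\lesssim\ell^{1/z}\|F\|_z\le\big(\ell\|F\|_1\big)^\theta\big(\sqrt\ell\,\|F\|_2\big)^{1-\theta},
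\]
which proves (b).

By \eqref{twopoint}, $\|Y_I(F)\|_2^2\le2\sum_q\sigma_q(\ell)^2\|\Pi_qF\|_2^2$. Since $\sigma_q(\ell)^2\lesssim\ell$ uniformly in $q\ge M$, (c) follows.
\end{proof}

\begin{lemma}\label{separated}
For every integer $k_0$ there is $K\ge1$ such that, for $k\le k_0$ and bounded $\Phi_1,\dots,\Phi_k$,
\[
\int_{D}\Big|\E\prod_{a=1}^k\Phi_a(y_{t_a})\Big|\,dt\lesssim\prod_{a=1}^kS_\ell(\Phi_a),\qquad D=\{t\in I^k:|t_a-t_b|\ge K\text{ for all }a\ne b\}.
\]
\end{lemma}

\begin{proof}
Both sides are continuous in $\Phi_a\in L^{k\vee2}(\mu)$, and polynomials are dense in this space. So it suffices to prove the inequality for polynomials. Let $\delta=(4k_0^3)^{-1}$, choose $K\ge1$ with $r\le\delta$ on $[K,\infty)$, and put $h=r\one_{[K,\infty)}$. On $D$ we have $r^\Gamma=h^\Gamma$ for every $\Gamma$. Expanding each $\Phi_a$ in chaoses and applying Lemmas~\ref{wick} and~\ref{graph}, we bound the left hand side by
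\[
2^k\prod_{a=1}^k\ \sum_{q\ge0}k_0^{3q/2}\,\|\Pi_q\Phi_a\|_2\Big(\ell\int_0^\ell h^q\Big)^{1/2}.
\]
A term with $q<M$ is at most $k_0^{3M/2}\sigma_q(\ell)\|\Pi_q\Phi_a\|_2$. For $q\ge M$ we have $h^q\le\delta^{q-M}r^M$, so the term is at most $2^{-q}\delta^{-M/2}(\int_0^\infty r^M)^{1/2}\sqrt\ell\,\|\Phi_a\|_2$. The sum over $q$ is therefore $\lesssim S_\ell(\Phi_a)$.
\end{proof}

\subsection{Iterated integrals of bounded functions}

The point of the next estimate is that the supremum norm enters without a factor $\sqrt\ell$.

\begin{proposition}\label{bernstein}
For every $P\in[1,\infty)$ and all bounded $F,F'$,
\[
\|Y_I(F)\|_P\lesssim S^\infty_\ell(F),\qquad\|\YY_I(F,F')\|_P\lesssim S^\infty_\ell(F)\,S^\infty_\ell(F').
\]
\end{proposition}

\begin{proof}
We may assume that $P$ is an even integer and that $S_\ell^\infty(F)=S_\ell^\infty(F')=1$. Then $F$ and $F'$ are bounded by $1$ and have $L^2$ norms at most $\ell^{-1/2}$. A product $\Phi$ of two or more factors from $\{F,F'\}$ thus satisfies $\|\Phi\|_\infty\le1$, $\|\Phi\|_2\le\ell^{-1/2}$ and $\|\Phi\|_1\le\ell^{-1}$. By Lemma~\ref{norm}(b),
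\begin{equation}\label{algebra}
S_\ell^\infty(\Phi)\lesssim1\quad\text{for every non-empty product $\Phi$ of factors from }\{F,F'\}.
\end{equation}

\emph{Step 1: a separated random sample.} Take $K$ from Lemma~\ref{separated} with $k_0=2P$. Divide $I$ into consecutive blocks $B_1,B_2,\dots$ of length $K$, the last one possibly shorter. Let $\tau_i$ be uniform on $B_i$ and let $\eta_i$ be uniform on $\{0,1\}$, all independent of each other and of $y$. Put
\[
\omega_i=4|B_i|\,\eta_i(1-\eta_{i+1}).
\]
Then $\E\omega_i=|B_i|$ and $\omega_i\omega_{i+1}=0$, while $\omega_i$ and $\omega_j$ are independent for $j\ge i+2$. Consequently
\begin{align}
Y_I(F)&=\E\Big[\sum_i\omega_iF(y_{\tau_i})\,\Big|\,y\Big],\label{rep1}\\
\sum_{j\ge i+2}Y_{B_i}(F)Y_{B_j}(F')&=\E\Big[\sum_{j\ge i+2}\omega_i\omega_jF(y_{\tau_i})F'(y_{\tau_j})\,\Big|\,y\Big].\label{rep2}
\end{align}

\emph{Step 2: moments of the sample.} We claim that, for $l\le2P$ and $F_1,\dots,F_l\in\{F,F'\}$,
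\begin{equation}\label{tuples}
\sum_{i_1,\dots,i_l}\Big|\E\prod_{b=1}^l\omega_{i_b}F_b(y_{\tau_{i_b}})\Big|\lesssim1 .
\end{equation}
Sort the tuples by the partition of $\{1,\dots,l\}$ that records which indices are equal. There are finitely many partitions, so we fix one, with $k$ classes. Let $j_a$ be the common index of the $a$-th class, and let $\Phi_a$ be the product of the $F_b$ in that class. The term vanishes if two of the $j_a$ are adjacent. Otherwise $B_{j_1}\times\dots\times B_{j_k}\subset D$. Since $0\le\prod_b\omega_{i_b}\le(4K)^{2P}\prod_a|B_{j_a}|$, the term is then at most
\[
(4K)^{2P}\int_{B_{j_1}\times\dots\times B_{j_k}}\Big|\E\prod_{a=1}^k\Phi_a(y_{t_a})\Big|\,dt .
\]
These boxes do not overlap, so \eqref{tuples} follows from Lemma~\ref{separated} and \eqref{algebra}.

\emph{Step 3: conclusion.} Apply Jensen's inequality to \eqref{rep1} and \eqref{rep2} and expand the $P$-th powers. By \eqref{tuples} with $l=P$ and $l=2P$, both left hand sides have $L^P$ norm $\lesssim1$. This proves the first inequality of the proposition, for all bounded functions.

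The difference between $\YY_I(F,F')$ and the left hand side of \eqref{rep2} is the integral of $F(y_s)F'(y_t)$ over a subset of $\{(s,t)\in I^2:0\le t-s\le2K\}$. Its absolute value is at most $K\,Y_I(F^2+F'^2)$. By the first inequality and \eqref{algebra}, this too has $L^P$ norm $\lesssim1$.
\end{proof}

\subsection{Variation norms, proof of Theorem C}

For a real function $G$ let $G^{[\ell]}=G\one_{\{|G|\le\sqrt\ell\}}$. If $\|G\|_2\le1$, then
\begin{equation}\label{tail}
\|G-G^{[\ell]}\|_1\le\ell^{-1/2},\qquad\|G-G^{[\ell]}\|_2\le1 .
\end{equation}
Given $G$ and $G'$, we write $\Y^{[\ell]}$ for the canonical lift of the planar path $\big(Y(G^{[\ell]}),Y(G'^{[\ell]})\big)$.

\begin{proposition}\label{scales}
Let $2<p\le P<\infty$ and $L\ge1$. If $S_L(G)\le\sqrt L$ and $S_L(G')\le\sqrt L$, then for every interval $I$ of length $L$,
\[
\big\|\,\|\Y^{[L]}\|_{p,I}\big\|_P\lesssim\sqrt L .
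\]
\end{proposition}

\begin{proof}
Let $1\le\ell\le L$. We have $\|G\|_2\le1$, and $S_\ell(G)\le\sqrt\ell$ by Lemma~\ref{norm}(a). By \eqref{tail} and Lemma~\ref{norm}(b), $S_\ell(G-G^{[\ell]})\lesssim\sqrt\ell$. Hence $S_\ell^\infty(G^{[\ell]})\lesssim\sqrt\ell$, and the same holds for $G'$. Proposition~\ref{bernstein} gives
\begin{equation}\label{oneblock}
\big\|[\Y^{[\ell]}]_J\big\|_P\lesssim\sqrt\ell\qquad\text{whenever }|J|=\ell\in[1,L].
\end{equation}
Define
\[
\phi(\ell)=\ell^{-1/2}\sup_{|J|=\ell}\big\|\,\|\Y^{[\ell]}\|_{p,J}\big\|_P .
\]
Bounding by the total variation gives $\phi(\ell)\le\sqrt2\,\ell$. Since $p>2$, we can fix an integer $\lambda$ with $2\lambda^{1/p-1/2}\le\frac12$.

Let $\lambda\le\ell\le L$ and $|J|=\ell$. Divide $J$ into intervals $J_1,\dots,J_\lambda$ of length $\ell'=\ell/\lambda$, and put
\[
\Delta=|G^{[\ell]}-G^{[\ell']}|+|G'^{[\ell]}-G'^{[\ell']}| .
\]
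By Lemma~\ref{det}(b), followed by Lemma~\ref{det}(a),
\[
\|\Y^{[\ell]}\|_{p,J}\le2\Big(\sum_{j=1}^\lambda\|\Y^{[\ell']}\|_{p,J_j}^p\Big)^{1/p}+\sum_{j=1}^\lambda[\Y^{[\ell']}]_{J_j}+2Y_J(\Delta).
\]
We estimate the three terms in $L^P$. By Minkowski's inequality in $L^{P/p}$, the first is at most $2\lambda^{1/p}\phi(\ell')\sqrt{\ell'}\le\frac12\phi(\ell')\sqrt\ell$. By \eqref{oneblock}, the second is $\lesssim\sqrt{\lambda\ell}$. For the third, we have $\|\Delta\|_\infty\le2\sqrt\ell$, $\|\Delta\|_2\le2$ and, by \eqref{tail}, $\|\Delta\|_1\le2\sqrt{\lambda/\ell}$. Proposition~\ref{bernstein} and Lemma~\ref{norm}(b) then give $\|Y_J(\Delta)\|_P\lesssim S_\ell^\infty(\Delta)\lesssim\sqrt{\lambda\ell}$. Altogether,
\[
\phi(\ell)\le\tfrac12\phi(\ell/\lambda)+C\sqrt\lambda,\qquad\lambda\le\ell\le L .
\]
Iterating from $\ell=L$ until the argument lies in $[1,\lambda)$, we obtain $\phi(L)\le\sqrt2\,\lambda+2C\sqrt\lambda$.
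\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
We may assume that $\|G\|_u$ and $\|G'\|_{u'}$ are finite and non-zero. Multiply $G$ by $\sqrt\ell\,\big((M+1)\sigma_m(\ell)\|G\|_u\big)^{-1}$, and $G'$ by the analogous constant. By Lemma~\ref{norm}(a), and because $\sigma_m(\ell)\ge\sqrt\ell$, the new functions satisfy
\[
S_\ell(G)\le\sqrt\ell,\quad\|G\|_u\le1,\qquad S_\ell(G')\le\sqrt\ell,\quad\|G'\|_{u'}\le1 .
\]
For these functions we must bound the two left hand sides by $C\sqrt\ell$ and $C\ell$.

Put $U=\|\Y^{[\ell]}\|_{p,I}$, $R=Y_I(|G-G^{[\ell]}|)$ and $R'=Y_I(|G'-G'^{[\ell]}|)$. By the triangle inequality and Lemma~\ref{det}(c),
\[
|Y(G)|_{p,I}\le U+R,\qquad|\YY(G,G')|_{p/2,I}\le(U+R)(U+R').
\]
By Proposition~\ref{scales}, $\|U\|_P\lesssim\sqrt\ell$ for every $P<\infty$. By H\"older's inequality and symmetry, it remains to show that $\|R\|_v\lesssim\sqrt\ell$.

For $v=2$ this follows from Lemma~\ref{norm}(c), Lemma~\ref{norm}(b) and \eqref{tail}. For $2<v<u$ write $R=\sum_{j\ge0}Y_I(\Delta_j)$, where
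\[
\Delta_j=|G|\,\one_{\{2^j\sqrt\ell<|G|\le2^{j+1}\sqrt\ell\}} .
\]
We have $\|\Delta_j\|_1\le(2^j\sqrt\ell)^{1-u}\le2^{j(1-u)}\ell^{-1/2}$ and $\|\Delta_j\|_2\le1$. Hence, for every $P<\infty$,
\[
\|Y_I(\Delta_j)\|_1\le2^{j(1-u)}\sqrt\ell,\qquad\|Y_I(\Delta_j)\|_P\lesssim S_\ell^\infty(\Delta_j)\lesssim2^j\sqrt\ell .
\]
Define $\theta$ by $\frac1v=\theta+\frac{1-\theta}P$. Since $v<u$, we can choose $P$ so large that $\theta u>1$. By interpolation, $\|Y_I(\Delta_j)\|_v\lesssim2^{j(1-\theta u)}\sqrt\ell$, and this is summable in $j$.
\end{proof}

\begin{corollary}\label{rescaled}
Suppose that Assumption~\ref{main} holds. Let $p>2$, let the pairs $(v_k,u_k)$ be admissible, and let $\frac1{w_{ij}}=\frac1{v_i}+\frac1{v_j}$. Then for every interval $J\subset[0,T]$,
\[
\big\|\,|X^{k,\epsilon}|_{p,J}\big\|_{v_k}\lesssim|J|^{h_k}\|G_k\|_{u_k},\qquad
\big\|\,|\XX^{ij,\epsilon}|_{p/2,J}\big\|_{w_{ij}}\lesssim|J|^{h_i+h_j}\|G_i\|_{u_i}\|G_j\|_{u_j}.
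\]
\end{corollary}

\begin{proof}
We have $X^{k,\epsilon}_J=\epsilon\alpha_kY_{J/\epsilon}(G_k)$ and $\XX^{ij,\epsilon}_J=\epsilon^2\alpha_i\alpha_j\YY_{J/\epsilon}(G_i,G_j)$. For $|J|\ge\epsilon$ the claim follows from Theorem~\ref{thmC} and \eqref{scaling}. For $|J|<\epsilon$ we use $|X^{k,\epsilon}|_{p,J}\le|X^{k,\epsilon}|_{1,J}$ and $|\XX^{ij,\epsilon}|_{p/2,J}\le|X^{i,\epsilon}|_{1,J}|X^{j,\epsilon}|_{1,J}$. The $L^{u_k}$ norm of $|X^{k,\epsilon}|_{1,J}$ is at most $\alpha_k|J|\,\|G_k\|_{u_k}$, and $\alpha_k|J|\lesssim\epsilon^{h_k-1}|J|\le|J|^{h_k}$.
\end{proof}

\section{Enhanced functional limit theorems}\label{limit}

Assumption~\ref{main} holds throughout this section, and $L=T/\epsilon$. In \S\ref{first} and \S\ref{second} \emph{the $G_k$ are polynomials}, and constants may depend on them.

\subsection{Joint convergence of the Wiener and Hermite components}\label{first}

We begin with diagrams on two vertices.

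\begin{lemma}\label{two}
Let $i$ be a high index.
\begin{itemize}
\item[(a)] If $j$ is high, then $\E\,\XX^{ij,\epsilon}_{s,t}\to(t-s)A^{ij}$.
\item[(b)] Let $I,J\subset[0,T]$ be intervals. Suppose that $j$ is low, or that $j$ is high and $I,J$ do not overlap. Then for $q\ge m_i\vee m_j$,
\[
\epsilon^2\alpha_i\alpha_j\int_{I/\epsilon}\int_{J/\epsilon}r(|t_1-t_2|)^q\,dt_1\,dt_2\to0 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $\psi_q(z,\tau)=\E[\Pi_qG_i(y_z)\,\Pi_qG_j(y_{z+\tau})]$. Then
\[
\E\,\XX^{ij,\epsilon}_{s,t}=\epsilon\alpha_i\alpha_j\sum_{q\ge m_i\vee m_j}\ \epsilon\int_{s/\epsilon}^{t/\epsilon}\int_0^{t/\epsilon-z}\psi_q(z,\tau)\,d\tau\,dz ,
\]
and the sum is finite. The function $\psi_q$ is $1$-periodic in $z$ and is $O(r(\tau)^q)$. So a summand with diffusive $q$ tends to $(t-s)\int_0^1\int_0^\infty\psi_q\,d\tau\,dz$. The prefactor $\epsilon\alpha_i\alpha_j$ equals $1$ if $i$ and $j$ are diffusive, and tends to $0$ otherwise. A critical $q$ occurs only if $i$ and $j$ are both critical. In that case the prefactor is $1/|\ln\epsilon|$ and $\psi_q=q!\,c_ic_j\rho(\tau)^q$, with $\rho(\tau)^q\sim\kappa^q/\tau$. Since $\int_0^\ell(\ell-\tau)\rho(\tau)^q\,d\tau\sim\kappa^q\ell\ln\ell$, the contribution of this $q$ tends to $(t-s)\,q!\,\kappa^qc_ic_j$.

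(b) Note that $q$ is high. If $j$ is low, the integral is $O(L\ln L)$, while $\epsilon^2\alpha_i\alpha_j\lesssim\epsilon^{1/2+h_j}$ with $h_j>\frac12$. In the other case the integral is at most $\int_0^L\tau\,r(\tau)^q\,d\tau$. For diffusive $q$ this is $o(L)$ by dominated convergence, and $\epsilon^2\alpha_i\alpha_j\lesssim\epsilon$. For critical $q$ it is $O(L)$, and $\epsilon^2\alpha_i\alpha_j=\epsilon/|\ln\epsilon|$.
\end{proof}

The next lemma is a version of the observation of Breuer and Major \cite{BM} that connected diagrams are negligible. Only one vertex needs to have high degree.

\begin{lemma}\label{four}
Let $k_1,\dots,k_4$ be indices, and let $\Gamma$ be a connected diagram on four vertices with degrees $q_a\ge m_{k_a}$. If at least one $q_a$ is high, then
\[
\Big(\prod_{a=1}^4\epsilon\alpha_{k_a}\Big)\int_{[0,L]^4}r^\Gamma(t)\,dt\to0 .
\]
\end{lemma}

\begin{proof}
Some vertex of high degree has two distinct neighbours. Indeed, suppose that a vertex $a$ of high degree has only one neighbour $b$. By connectedness $b$ has another neighbour, and $q_b>q_a$ is high.

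Relabel the vertices so that such a vertex lies between two of its neighbours. Its degree is then $q=q^-+q^+$ with $1\le q^\pm<q$. We claim that
\begin{equation}\label{gain}
\int_0^Lr^{q^-}\int_0^Lr^{q^+}=o\big(\sigma_q(L)^2\big).
\end{equation}
If $q$ is diffusive, H\"older's inequality gives, for every $R>0$,
\[
\int_0^Lr^{q^\pm}\le R+L^{1-q^\pm/q}\Big(\int_R^\infty r^q\Big)^{q^\pm/q}.
\]
So this integral is $o(L^{1-q^\pm/q})$, and the product in \eqref{gain} is $o(L)$. If $q$ is critical, then $r(\tau)\lesssim\tau^{-1/q}$. The product is then $O(L)$, whereas $\sigma_q(L)^2\gtrsim L\ln L$. This proves \eqref{gain}.

Now apply the first inequality of Lemma~\ref{graph}. The factor of each of the other three vertices is at most $\sigma_{q_a}(L)$, so the integral is $o(\prod_a\sigma_{q_a}(L))$. We conclude by \eqref{scaling}.
\end{proof}

\begin{proposition}\label{fdd1}
For polynomial $G_k$, $X^\epsilon\to X$ in finite dimensional distributions.
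\end{proposition}

For the fOU process, joint limit theorems of this kind are proved in \cite{GL19,GL22} from the asymptotic independence results of \cite{NNP}. We give a direct proof by the method of Nualart and Ortiz-Latorre \cite{NO}.

\begin{proof}
Fix a finite linear combination $F^\epsilon$ of variables $X^{k,\epsilon}_t$ with $k\le n$, and a finite linear combination $U^\epsilon$ of such variables with $k>n$. Let $F$ and $U$ be the corresponding combinations for $X$.

We have $X^{i,\epsilon}_IX^{j,\epsilon}_I=\XX^{ij,\epsilon}_I+\XX^{ji,\epsilon}_I$. By Lemma~\ref{two} and \eqref{twopoint}, for $i,j\le n$ the covariance $\E[X^{i,\epsilon}_IX^{j,\epsilon}_J]$ therefore tends to $|I|\,\Sigma^{ij}$ if $I=J$, and to $0$ if $I$ and $J$ do not overlap. In particular $\Sigma$ is non-negative definite. Using Lemma~\ref{two}(b) also for low $j$, we get
\begin{equation}\label{cov}
\E[(F^\epsilon)^2]\to\E[F^2],\qquad\E[U^\epsilon F^\epsilon]\to0 .
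\end{equation}

Let $\mathrm D$ be the Malliavin derivative and $\mathcal L$ the Ornstein-Uhlenbeck generator on the Gaussian space generated by $y$. Put $\Lambda(V,V')=\langle\mathrm DV,-\mathrm D\mathcal L^{-1}V'\rangle$. For $V,V'\in\mathbb D^{1,2}$ with $V'$ centred, integration by parts gives $\E[VV']=\E\Lambda(V,V')$, see \cite[Section 2.9]{NP}.

Both $F^\epsilon$ and $U^\epsilon$ are finite sums of terms $V=\epsilon\alpha_kY_{0,t/\epsilon}(Q)$, where $Q$ lies in a chaos of order $q\ge m_k$. For two such terms,
\[
\Lambda(V,V')=\frac{\epsilon^2\alpha_k\alpha_{k'}}{q'}\int_0^{t/\epsilon}\!\!\int_0^{t'/\epsilon}\nabla Q(y_{t_1})^\top\,\E[y_{t_1}y_{t_2}^\top]\,\nabla Q'(y_{t_2})\,dt_2\,dt_1 .
\]
The components of $\nabla Q$ and $\nabla Q'$ lie in the chaoses of orders $q-1$ and $q'-1$. We bound the variance of $\Lambda(V,V')$ by the last part of Lemma~\ref{wick}. Every diagram that appears has an edge between $\{1,2\}$ and $\{3,4\}$. The two covariance matrices contribute a further factor $r(|t_1-t_2|)\,r(|t_3-t_4|)$, that is, an edge $12$ and an edge $34$. The resulting diagrams are connected and have degrees $q,q',q,q'$. If $k'$ is high, Lemma~\ref{four} shows that the variance tends to zero. Together with \eqref{cov}, this gives
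\[
\Lambda(F^\epsilon,F^\epsilon)\to\E[F^2],\qquad\Lambda(U^\epsilon,F^\epsilon)\to0\qquad\text{in }L^2 .
\]

Let $\Psi_\theta=\exp(\mathrm i\theta F^\epsilon+\mathrm iU^\epsilon)$ and $\chi_\epsilon(\theta)=\E\Psi_\theta$. By integration by parts and the chain rule,
\[
\chi_\epsilon'(\theta)=\mathrm i\,\E[F^\epsilon\Psi_\theta]=-\E\big[\big(\theta\Lambda(F^\epsilon,F^\epsilon)+\Lambda(U^\epsilon,F^\epsilon)\big)\Psi_\theta\big]=-\theta\,\E[F^2]\,\chi_\epsilon(\theta)+o(1),
\]
uniformly in $\theta\in[0,1]$. Hence $\chi_\epsilon(1)=e^{-\E[F^2]/2}\chi_\epsilon(0)+o(1)$. By Lemma~\ref{hermite}, $\chi_\epsilon(0)\to\E e^{\mathrm iU}$; in case (S) there are no low indices and $U^\epsilon=U=0$. Thus $\E e^{\mathrm i(F^\epsilon+U^\epsilon)}\to\E e^{\mathrm iF}\,\E e^{\mathrm iU}$, as required.
\end{proof}

\subsection{Finite dimensional distributions of the lifts}\label{second}

\begin{proposition}\label{fdd2}
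For polynomial $G_k$, $\X^\epsilon\to\X$ in finite dimensional distributions.
\end{proposition}

\begin{proof}
Fix $i,j$ and $s<t$, and divide $[s,t]$ into $l$ equal intervals $I_a=[s_{a-1},s_a]$. By Chen's relation,
\[
\XX^{ij,\epsilon}_{s,t}=\sum_{a=1}^lX^{i,\epsilon}_{s,s_{a-1}}X^{j,\epsilon}_{I_a}+R^\epsilon_l,\qquad R_l^\epsilon=\sum_{a=1}^l\XX^{ij,\epsilon}_{I_a}.
\]
By Proposition~\ref{fdd1}, finitely many such Riemann sums converge in law, jointly with finitely many values of $X^\epsilon$, to the corresponding quantities for $X$. As $l\to\infty$, the Riemann sums for $X$ converge in probability to the It\^o or Young integrals in \eqref{limitlift}. By Lemma~\ref{approx} it is therefore enough to prove that
\begin{equation}\label{remainder}
\lim_{l\to\infty}\limsup_{\epsilon\to0}\big\|R_l^\epsilon-(t-s)A^{ij}\big\|_1=0 .
\end{equation}

If $i$ or $j$ is low, then $A^{ij}=0$ and $h_i+h_j>1$. Corollary~\ref{rescaled} gives $\|R^\epsilon_l\|_1\lesssim l^{1-h_i-h_j}$, and \eqref{remainder} follows.

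Let $i$ and $j$ be high. By Lemma~\ref{two}(a), $\E R^\epsilon_l\to(t-s)A^{ij}$. By Corollary~\ref{rescaled} with $v_i=v_j=4$, the sum of the variances of the $\XX^{ij,\epsilon}_{I_a}$ is $\lesssim1/l$, uniformly in $\epsilon$ and $l$. It remains to show that, for fixed $l$ and $a\neq b$, the covariance of $\XX^{ij,\epsilon}_{I_a}$ and $\XX^{ij,\epsilon}_{I_b}$ tends to zero. By Lemma~\ref{wick}, it is bounded by a constant times a finite sum of terms
\[
\epsilon^4\alpha_i^2\alpha_j^2\int_{(I_a/\epsilon)^2\times(I_b/\epsilon)^2}r^\Gamma ,
\]
where $q_1,q_3\ge m_i$ and $q_2,q_4\ge m_j$, and $\Gamma$ has an edge between $\{1,2\}$ and $\{3,4\}$. If $\Gamma$ is connected, the term tends to zero by Lemma~\ref{four}. If not, then since no vertex is isolated, its components are $\{1,3\},\{2,4\}$ or $\{1,4\},\{2,3\}$. The term is then a product of two expressions as in Lemma~\ref{two}(b), and again it tends to zero.
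\end{proof}

\subsection{Tightness in H\"older norms}

From now on the $G_k$ need not be polynomials.

\begin{lemma}\label{holder}
Let $p>2$, let $G_k\in L^{u_k}(\mu)$ with $u_k\in[2,\infty)$, and let $0<\gamma<\min_k(h_k-1/u_k)$. Then the random variables $\sup_{I\subset[0,T]}|I|^{-\gamma}\|\X^\epsilon\|_{p,I}$ form a tight family.
\end{lemma}

\begin{proof}
Choose admissible pairs $(v_k,u_k)$ with $\gamma<h_k-1/v_k$. Then $v_k(h_k-\gamma)>1$ and $w_{ij}(h_i+h_j-2\gamma)>1$. Summing the bounds of Corollary~\ref{rescaled} over all dyadic subintervals $J$ of $[0,T]$, we obtain
\[
\E\sum_J\big(|J|^{-\gamma}|X^{k,\epsilon}|_{p,J}\big)^{v_k}\lesssim1,\qquad\E\sum_J\big(|J|^{-2\gamma}|\XX^{ij,\epsilon}|_{p/2,J}\big)^{w_{ij}}\lesssim1 .
\]
Since $\|\X^\epsilon\|_{p,J}\lesssim\sum_k|X^{k,\epsilon}|_{p,J}+\sum_{i,j}|\XX^{ij,\epsilon}|_{p/2,J}^{1/2}$, the supremum over dyadic intervals is tight. Any interval $I$ is covered by at most two adjacent dyadic intervals of length at most $2|I|$, so Lemma~\ref{det}(a) completes the proof.
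\end{proof}

\subsection{Weak convergence of the rough paths, proof of Theorem B}

Fix $p\in(2,3)$. If the $G_k$ are polynomials, Lemma~\ref{holder} applies for every $\gamma<\frac12$. So $(\X^\epsilon)$ is tight in $\V^p$, and by Proposition~\ref{fdd2} it converges weakly to $\X$.

For general $G_k\in L^2(\mu)$, let $G_{k,l}=\sum_{q\le l}\Pi_qG_k$. Let $\X^\epsilon_l$ and $\X_l$ be the rough paths associated with these polynomials, with the same $m_k$ and $\alpha_k$. Both $G_{k,l}$ and $G_k-G_{k,l}$ have rank at least $m_k$, and
\[
\YY(G_i,G_j)-\YY(G_{i,l},G_{j,l})=\YY(G_i-G_{i,l},G_j)+\YY(G_{i,l},G_j-G_{j,l}).
\]
Corollary~\ref{rescaled} with $v_k=u_k=2$ therefore gives
\[
\sup_\epsilon\E\,d_p(\X^\epsilon,\X^\epsilon_l)\lesssim\Big(1+\sum_k\|G_k\|_2\Big)\sum_k\|G_k-G_{k,l}\|_2\longrightarrow0\qquad(l\to\infty).
\]

Next, the matrix $A$ and the numbers $c_k$ depend continuously on the $G_k\in L^2(\mu)$. In particular $\Sigma$ is non-negative definite in general. Realise the Wiener part of $X$ as $\Sigma^{1/2}\hat W$ for a standard Wiener process $\hat W$, and do the same for each $\X_l$, with the same $\hat W$ and $Z^q$. The components of $X$ are linear combinations of those of $(\hat W,(Z^q)_q)$, which have finite $p$-variation. The components of $\XX$ are linear combinations of $t-s$ and of the iterated It\^o and Young integrals of $(\hat W,(Z^q)_q)$, which have finite $\frac p2$-variation. The coefficients are continuous functions of $A$ and the $c_k$. Hence $d_p(\X_l,\X)\to0$ almost surely, and in particular $\X\in\V^p$. By Lemma~\ref{approx}, $\X^\epsilon\to\X$ weakly in $\V^p$.

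Under the additional moment assumptions, Lemma~\ref{holder} with an exponent slightly larger than $\gamma$ shows that $(\X^\epsilon)$ is tight in $\FC^\gamma$. Its finite dimensional distributions converge to those of $\X$, so it converges in $\FC^\gamma$. \qed

\section{Multi-scale homogenization theorem}\label{homog}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Fubini's theorem, $t\mapsto G_k(y_{t/\epsilon})$ is almost surely locally integrable. So $X^\epsilon$ is absolutely continuous, and \eqref{system} is the well posed equation $dx^\epsilon=\sum_kf_k(x^\epsilon)\,dX^{k,\epsilon}$.

Since $p$-variation norms decrease with $p$, we may assume that $p\in(2,\beta)$. Part 1 then follows from Theorem~\ref{thmB}, Theorem~\ref{continuity} and the continuous mapping theorem. Part 2 is proved in \S\ref{classical}.

For part 3, choose $\gamma'$ with $\gamma<\gamma'<\min_k(h_k-1/u_k)$. By Lemma~\ref{holder} and \eqref{apriori}, the $\gamma'$-H\"older norms of the $x^\epsilon$ form a tight family. Hence $(x^\epsilon)$ is tight in $\C^\gamma$, and part 1 identifies the limit.
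\end{proof}

\begin{proof}[Proof of Corollary~\ref{infinite}]
Moving constants from $f_k$ to $G_k$, we may assume that $\|f_k\|_{\C_b^\beta}\le1$ and $\sum_k\|G_k\|_2<\infty$. Since $\alpha_k\lesssim\epsilon^{-1/2}$ uniformly in $k$, the path $X^\epsilon$ is almost surely absolutely continuous in $\ell^1(\mathbb N)$. The formulas of \S\ref{results} define $\X$ component by component.

Let $\pi_l$ set to zero all components that involve an index larger than $l$. The constants in Corollary~\ref{rescaled} with $v_k=u_k=2$ do not depend on the indices. By the triangle inequality,
\[
\sup_\epsilon\E\,d_p(\X^\epsilon,\pi_l\X^\epsilon)\lesssim\Big(1+\sum_k\|G_k\|_2\Big)\sum_{k>l}\|G_k\|_2 .
\]
By Theorem~\ref{thmB} and Fatou's lemma, each component of $\X$ obeys the bound of Corollary~\ref{rescaled}. So the same estimate holds for $\E\,d_p(\X,\pi_l\X)$. For each $l$, $\pi_l\X^\epsilon\to\pi_l\X$ weakly by Theorem~\ref{thmB}. Lemma~\ref{approx} now gives $\X^\epsilon\to\X$ weakly in $\V^p$ over $\ell^1(\mathbb N)$, and Theorem~\ref{continuity} applies.
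\end{proof}

\section{Appendix}

\subsection{The effective equation in classical terms}\label{classical}

We prove part 2 of Theorem~\ref{thmA}. Let $\mathcal F_t$ be the completed $\sigma$-field generated by $(X^k_s)_{k\le n,\,s\le t}$ and by the whole paths of $(X^k)_{k>n}$. By independence, $(X^k)_{k\le n}$ is an $(\mathcal F_t)$-Wiener process. The solution $x_t$ is a measurable function of the restriction of $\X$ to $[0,t]$, so it is adapted. In \eqref{effective}, the Stratonovich differential has its usual meaning
\[
f_j(x)\circ dX^j=f_j(x)\,dX^j+\tfrac12\sum_{i\le n}\Sigma^{ij}(Df_j\,f_i)(x)\,dt ,
\]
with an It\^o differential on the right.

Take $p\in(2,\beta)$, sum \eqref{davie} over the partition of $[0,t]$ into $l$ equal intervals, and let $l\to\infty$.
\begin{itemize}
\item The sum of the error terms tends to zero, because $\beta>p$.
\item The first order terms converge in probability to It\^o integrals for $k\le n$. For $k>n$ they converge to Young integrals, since $X^k$ is H\"older continuous of some order above $\frac12$ and, by \eqref{apriori}, $x$ is H\"older continuous of every order below $\frac12$.
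\item If $i$ or $j$ is low, Young's estimate gives $|\XX^{ij}_I|\le C|I|^{1+\delta}$, with a random constant $C$ and some $\delta>0$. These terms vanish in the limit.
\item For $i,j\le n$, the It\^o integrals in \eqref{limitlift} contribute a sum of martingale differences with second moment $O(1/l)$. The remaining part converges to $A^{ij}\int_0^t(Df_j\,f_i)(x_s)\,ds$.
\end{itemize}
Thus, with It\^o and Young integrals,
\[
x_t=x_0+\sum_k\int_0^tf_k(x_s)\,dX^k_s+\sum_{i,j\le n}A^{ij}\int_0^t(Df_j\,f_i)(x_s)\,ds .
\]
Writing $A^{ij}=\frac12\Sigma^{ij}+\frac12(A^{ij}-A^{ji})$ gives \eqref{effective}. If $\nu=1$, then
$\E[G_i(y_s)G_j(y_t)]=\sum_q\langle\Pi_qG_i,\Pi_qG_j\rangle\,(\E[y_sy_t])^q$
is symmetric in $i$ and $j$, and hence so is $A$. \qed

\subsection{Proofs of the diagram estimates}\label{diagramproofs}

\begin{proof}[Proof of Lemma~\ref{wick}]
Write $Q_a$ as the contraction of a symmetric tensor $\varphi_a\in(\R^\nu)^{\otimes q_a}$ with the $q_a$-th Wick power of its argument, so that $\|Q_a\|_2^2=q_a!\,|\varphi_a|^2$. Attach $q_a$ legs to the vertex $a$. By the diagram formula \cite[Theorem 3.12]{Janson}, the expectation is a sum over the pairings of all legs in which no two legs of the same vertex are paired. Each pairing contributes the contraction of the $\varphi_a$ along its edges, an edge between $a$ and $b$ carrying the matrix $\E[y_{t_a}y_{t_b}^\top]$.

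Absorb each matrix into one of its two tensors. This multiplies the Euclidean norm of that tensor by at most $r(|t_a-t_b|)$. Then merge the tensors one at a time, contracting all shared indices at each step. By the Cauchy-Schwarz inequality, the norm of a merged tensor is at most the product of the two norms. So a pairing with underlying diagram $\Gamma$ contributes at most $r^\Gamma(t)\prod_a|\varphi_a|$ in absolute value.

The number of pairings with diagram $\Gamma$ is $\prod_aq_a!/\prod_{a<b}e_{ab}!$. Their total contribution is therefore at most
\[
r^\Gamma(t)\prod_a\|Q_a\|_2\Big(\frac{q_a!}{\prod_{b\ne a}e_{ab}!}\Big)^{1/2}\le r^\Gamma(t)\prod_a(k-1)^{q_a/2}\|Q_a\|_2 .
\]
The row $(e_{ab})_b$ can be chosen in at most $k^{q_a}$ ways, which bounds the number of diagrams. Finally, for $k=4$, the pairings with no edge between $\{1,2\}$ and $\{3,4\}$ add up to the product of the two expectations, so they cancel in the covariance.
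\end{proof}

\begin{proof}[Proof of Lemma~\ref{graph}]
By H\"older's inequality with exponents $q_a^+/e_{ab}$,
\[
\int_I\prod_{b>a}h(|t_a-t_b|)^{e_{ab}}\,dt_a\le2\int_0^\ell h^{q_a^+},
\]
whatever the values of $t_b\in I$. This also holds if $q^+_a=0$. Integrating in the order $t_1,\dots,t_k$ gives the bound $2^k\prod_a\int_0^\ell h^{q_a^+}$. The reverse order gives $2^k\prod_a\int_0^\ell h^{q_a^-}$. The first inequality is the geometric mean of these two bounds. The second follows from $\int_0^\ell h^{q^\pm}\le\ell^{1-q^\pm/q}(\int_0^\ell h^q)^{q^\pm/q}$ when $q=q^-+q^+\ge1$, and is trivial when $q=0$.
\end{proof}

\subsection{Kernel convergence}\label{kernel}

\begin{proof}[Proof of Lemma~\ref{hermite}]
Extend $g$ by zero to $(-\infty,0]$ and put $g_\epsilon(s)=\epsilon^{H-3/2}g(s/\epsilon)$. By (L),
\begin{equation}\label{dom}
|g_\epsilon(s)|\lesssim s_+^{H-\frac32},\qquad g_\epsilon(s)\to c_g\,s_+^{H-\frac32}.
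\end{equation}
By dominated convergence, $\epsilon^{2H-2}\rho(1/\epsilon)=\int_0^\infty g_\epsilon(s)g_\epsilon(1+s)\,ds\to\kappa$. This is the first assertion.

Let $I_q^\epsilon$ denote the multiple integrals with respect to the Wiener process $\sqrt\epsilon\,W_{\cdot/\epsilon}$. Then $\epsilon^{H-1}y_{s/\epsilon}=I_1^\epsilon(g_\epsilon(s-\cdot))$, and so
\[
\epsilon^{H^*(q)-1}\int_0^tH_q(y_{s/\epsilon})\,ds=I_q^\epsilon\Big(\int_0^t\prod_{a=1}^qg_\epsilon(s-\xi_a)\,ds\Big).
\]
The squared $L^2(\R^q)$ norm of the kernel in \eqref{Z} is a constant times $\int_0^t\int_0^t|s-s'|^{q(2H-2)}\,ds\,ds'$, which is finite for low $q$. We apply dominated convergence with \eqref{dom}, first in $s$ for almost every $\xi$ and then in $\xi$. This shows that the kernels on the right converge in $L^2(\R^q)$ to the kernel of $Z^q_t$. The law of $\sqrt\epsilon\,W_{\cdot/\epsilon}$ does not depend on $\epsilon$. So the left hand sides converge in law to $Z^q_t$, jointly for all low $q$ and finitely many $t$.

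Finally, for low $k$ the function $G_k-c_kH_{m_k}$ has rank at least $m_k+1$. By \eqref{twopoint}, its contribution to $X^{k,\epsilon}_t$ has $L^2$ norm $\lesssim\epsilon^{H^*(m_k)}\sigma_{m_k+1}(T/\epsilon)$, which tends to zero by the first assertion.
\end{proof}

\end{document}
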